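\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lab}[prop]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gram}{Gram}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

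\title[Hilbert functions of base-point-free subalgebras]{Asymptotically sharp bounds on Hilbert functions of base-point-free subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a base-point-free subspace of $\C[x_1,\dots,x_n]_d$ of codimension $k$. For fixed $n$ we determine asymptotically how large $\codim U^i$ can be, for all $i$, whenever $d^j\ll k\ll d^{j+1}$ for some $0\le j\le n-2$. One monomial subspace is asymptotically extremal in all degrees at once. This proves, in asymptotic form and in these ranges, the analogue of the Eisenbud--Green--Harris conjecture for subalgebras. As an application we obtain asymptotically sharp bounds for faces of Gram spectrahedra of non-singular forms.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Macaulay \cite{mac}, extremal questions on Hilbert functions of homogeneous ideals are answered by monomial ideals. Eisenbud, Green and Harris \cite{egh} conjectured that this persists for ideals containing a regular sequence, with pure powers of the variables replacing that sequence. A proof of this EGH conjecture in characteristic zero appeared recently \cite{openai}.

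The same two questions arise for subalgebras. Let $A=\C[x_1,\dots,x_n]$ with $n\ge2$. A subspace $U\subset A_d$ generates the algebra $\C[U]=\bigoplus_{i\ge0}U^i$, where $U^i\subset A_{id}$ is spanned by the products of $i$ elements of $U$. Boij and Conca \cite{bc} proved that the minimum of $\dim U^i$, for given $\dim U$, is attained by a strongly stable monomial subspace. Vill \cite{vill} posed the analogue of the EGH problem: find the minimum over all \emph{base-point-free} $U$, and decide whether monomial subspaces still suffice. In terms of codimension, the unknown is
\[
M_i(n,d,k)=\max\{\codim U^i\colon U\subset A_d\text{ base-point-free},\ \codim U=k\}.
\]
The main theorem of \cite{vill} states that $M_2(n,d,k)\le k^2+\binom{k+2}{3}$ for $k\le d-1$.

There are two obstacles to going further. Passing to an initial subspace creates base-points, and so loses the hypothesis. The EGH conjecture retains the hypothesis but says nothing about products, as is pointed out in \cite{vill}. We overcome both obstacles, up to a small relative error, when $d$ is large compared to $n$.

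The answer depends on the powers of $d$ between which $k$ lies. For $0\le j\le n-2$ put
\begin{equation}\label{eq:gamma}
E(j,a)=\sum_{l=0}^{a-1}(-1)^l\binom{j+1}{l}(a-l)^j,\qquad
\gamma_i=\sum_{a=1}^{i}\binom{i-a+j}{j}E(j,a)\,a^{\,n-1-j}.
\end{equation}
The Eulerian number $E(j,a)$ counts the permutations of $j$ letters with $a-1$ descents. It is positive for $1\le a\le\max(1,j)$ and zero for larger $a$.

\begin{thm*}[Theorem \ref{thm:main}]
For every $n\ge2$ there is a constant $C$ with the following property. Let $0\le j\le n-2$, $0<\eta\le 1/C$ and $1\le k\le\eta^{5n}d^{j+1}$.
\begin{enumerate}
\item Every base-point-free subspace $U\subset A_d$ of codimension $k$ satisfies
\[
\codim U^i\le(1+C\eta)\,\gamma_i\,k\qquad\text{for all }i\ge1.
\]
\item If also $k\ge\eta^{-n}d^j$, there is a base-point-free monomial subspace $U\subset A_d$ of codimension $k$ with $\codim U^i\ge(1-C\eta)\,\gamma_i\,k$ for all $i\ge1$.
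\end{enumerate}
\end{thm*}

Thus, if $k/d^j\to\infty$ and $k/d^{j+1}\to0$, then $M_i(n,d,k)\sim\gamma_ik$ uniformly in $i$. This covers $k=\lfloor d^\theta\rfloor$ for every non-integer $\theta$ between $0$ and $n-1$, whereas $\dim A_d$ has order $d^{n-1}$. For squares we get
\[
M_2(n,d,k)\sim\big(2^{n-1}-(j+1)(2^{n-1-j}-1)\big)\,k .
\]
The constant equals $1$, $2$, $2^{n-3}+3$ for $j=0,1,2$, and $2^{n-1}-n+1$ for $j=n-2$. If base-points are allowed, the constant $2^{n-1}$ occurs for every $j$ (Remark \ref{rem:singular}).

The theorem is asymptotic. It does not decide whether the exact maximum is attained by a monomial subspace, and it gives no matching bounds when $k$ is comparable to an integer power of $d$. Its constant $C$ depends on $n$, while the bound in \cite{vill} does not.

Vill's motivation came from convexity. The positive semidefinite Gram matrices of a real sum of squares $f$ of degree $2d$ form its Gram spectrahedron $\gram(f)$. By Scheiderer \cite{sch}, the non-empty faces $F$ of $\gram(f)$ correspond to the real subspaces $U$ having a basis $p_1,\dots,p_r$ with $f=\sum p_l^2$, and
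\begin{equation}\label{eq:face}
\dim F=\binom{\dim U+1}{2}-\dim U^2 .
\end{equation}
If $f$ is non-singular then $U$ is base-point-free. Our theorem therefore gives asymptotically sharp bounds for the faces of corank $k$.

The paper is organized as follows. Section \ref{sec:prelim} collects some averaging inequalities, and Section \ref{sec:lower} constructs the extremal subspaces. The upper bound takes three steps. In Section \ref{sec:ideals} we show that $U^a$ contains, up to a small shift in degree, a product of $a$ ideals whose codimensions add up to about $ak$. In Section \ref{sec:monomial} we replace ideals by monomial ideals in a way that respects both products and a regular sequence. This requires Frobenius powers in positive characteristic, and does not use the EGH conjecture. In Section \ref{sec:products} we bound products of such ideals. The steps are combined in Section \ref{sec:upper}, and Section \ref{sec:gram} treats Gram spectrahedra.

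\section{Preliminaries}\label{sec:prelim}

We fix $n\ge2$ and $0\le j\le n-2$, and put $m=n-1$ and $s=m-j\ge1$. Constants implied by $O(\cdot)$ and $\asymp$ depend only on $n$ unless stated otherwise, and $\eta>0$ is sufficiently small in terms of $n$. For a homogeneous ideal $I$ we write $h_I(v)=\dim(A/I)_v$. Let
\[
N(v)=\binom{v+m}{m},\qquad P(v)=\binom{v+j}{j}.
\]
For $v'\ge v\ge1$ we have $N(v')/N(v)\le(v'/v)^m$, and likewise for $P$. An ideal generated by $n$ forms without a common zero in $\P^m$ contains every form whose degree is at least the sum of their degrees.

\begin{dfn}
For $Q,\nu\ge1$ let $S_Q(v)=\{y\in\{0,\dots,Q-1\}^\nu\colon|y|=v\}$, where $|y|$ is the sum of the coordinates. The number $\nu$ will be clear from the context.
\end{dfn}

\begin{lem}\label{lem:count}
Let $\nu=j+1$, $1\le a\le n$ and $Q\ge1/\eta$. If $v<aQ$ and $v=(a-O(\eta))Q$, then $|S_Q(v)|=(E(j,a)+O(\eta))\,Q^j/j!$.
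\end{lem}
\begin{proof}
Inclusion--exclusion gives $|S_Q(v)|=\sum_{l=0}^{a-1}(-1)^l\binom{j+1}{l}P(v-lQ)$. Moreover $P(v-lQ)=((a-l)^j+O(\eta))Q^j/j!$.
\end{proof}

The next lemma is a discrete relative of the averageability of hypersimplices, which van Hintum, Spink and Tiba \cite{hst} established in dimensions at most three. Couplings of uniform measures on slices of a cube were also constructed by Keevash and Lim \cite{kl}. We prove the form that we need. A bar denotes the average of a function over its domain.

\begin{lem}\label{lem:average}
Let $v=v_1+\dots+v_a$ with $v_l\ge0$ and $S_Q(v)\ne\varnothing$. Let $\phi_l\colon S_Q(v_l)\to\R$ and $\phi\colon S_Q(v)\to\R$ satisfy
\[
\phi(y_1+\dots+y_a)\le\phi_1(y_1)+\dots+\phi_a(y_a)
\]
whenever $y_l\in S_Q(v_l)$ and $y_1+\dots+y_a\in S_Q(v)$. Then $\bar\phi\le\bar\phi_1+\dots+\bar\phi_a$.
\end{lem}
\begin{proof}
Every $y\in S_Q(v-v_a)$ is a sum $y_1+\dots+y_{a-1}$ with $y_l\in S_Q(v_l)$. Consider the function which takes at $y$ the minimum of $\sum_{l<a}\phi_l(y_l)$ over these decompositions. Using it, induction reduces the claim to $a=2$. We may also assume $Q,\nu\ge2$.

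Fix two coordinates $i\ne i'$. A \emph{fiber} is a maximal subset of a slice on which all other coordinates are constant. Let $T_{ii'}$ be the operator that averages a function over each fiber. We claim that the hypothesis remains true if $T_{ii'}$ is applied to all three functions.

Let $y+y'=y''$ be points of the three slices. The fiber of $y$ is parametrized by the difference $\xi$ of the two coordinates. It takes the values $-p,-p+2,\dots,p$, where $p$ is the distance from $y_i+y_{i'}$ to $(2Q-2)\Z$. Define $p',p''$ in the same way. Then $p,p',p''$ satisfy the triangle inequalities and have even sum. Let $W_p$ be the irreducible representation of $\mathrm{SU}(2)$ of highest weight $p$, with orthonormal weight basis $e_\xi$. By the Clebsch--Gordan rule $W_{p''}$ is a summand of $W_p\otimes W_{p'}$. Let $\Pi$ be the orthogonal projection onto it, and give $(\xi,\xi')$ the probability
\[
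\|\Pi(e_\xi\otimes e_{\xi'})\|^2/(p''+1).
\]
Both partial traces of $\Pi$ are scalar by Schur's lemma, so $\xi$ and $\xi'$ are uniformly distributed. On the weight space of weight $\xi''$, the projection $\Pi$ has rank one if $\xi''$ is a weight of $W_{p''}$, and rank zero otherwise. Hence $\xi+\xi'$ is uniformly distributed on the weights of $W_{p''}$. We have found uniformly distributed points in the three fibers such that the third is the sum of the first two. Taking expectations proves the claim.

The hypothesis is therefore also preserved by the mean $T$ of all $T_{ii'}$. On each slice $T$ is a symmetric, irreducible stochastic matrix with positive diagonal. Its powers converge to the operator $\phi\mapsto\bar\phi$, and the lemma follows.
\end{proof}

The following facts are standard. They hold over any field, and (1) holds in any positive number of variables.

\begin{cor}\label{cor:growth}\leavevmode
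\begin{enumerate}
\item If $L$ is a finite graded $A$-module generated in degree $0$, then $\dim L_v/N(v)$ is non-increasing in $v$.
\item Homogeneous ideals $I_1,\dots,I_a$ satisfy $h_{I_1\cdots I_a}(ae)/N(ae)\le\sum_l h_{I_l}(e)/N(e)$.
\end{enumerate}
\end{cor}
\begin{proof}
Passing to initial submodules and ideals reduces both claims to monomial ideals, with $L=A/I$ in (1). Apply Lemma \ref{lem:average} with $\nu=n$ and $Q$ larger than all degrees involved, to the indicator functions of the standard monomials. In (1) take $a=2$ and $\phi_2=0$.
\end{proof}

\begin{lem}\label{lem:colon}
Let $I\subset A$ be a homogeneous ideal, $0\ne b\in A_u$ and $v\ge u$. For some $\sigma\in\GL_n(\C)$,
\[
h_I(v)\le\frac{N(v)}{N(v-u)}\,h_{(I:\sigma b)}(v-u).
\]
\end{lem}
\begin{proof}
Equip $A_v$ with a unitarily invariant Hermitian product. Let $\Pi$ and $\Pi_\sigma$ be the orthogonal projections onto $I_v^\perp$ and $\sigma(bA_{v-u})$. Then $h_{(I:\sigma b)}(v-u)$ is the rank of $\Pi\,\Pi_\sigma$. This rank is at least $\tr(\Pi_\sigma\Pi\,\Pi_\sigma)=\tr(\Pi\,\Pi_\sigma)$, because $\Pi_\sigma\Pi\,\Pi_\sigma$ has its eigenvalues in $[0,1]$. Since $A_v$ is irreducible, the average of $\Pi_\sigma$ over the unitary group is the scalar $N(v-u)/N(v)$. So the average of the trace is $h_I(v)N(v-u)/N(v)$.
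\end{proof}

\section{A lower bound from monomial subspaces}\label{sec:lower}

The extremal subspaces consist of the forms vanishing to high order along a $j$-plane, together with $j+1$ pure powers that remove the base-points. The count below follows the subdivision of a dilated simplex into hypersimplices. For $s=1$ it produces the same Eulerian sums as in \cite[Section 3]{hst}.

\begin{prop}\label{prop:lower}
Let $\eta^{-n}d^j\le k\le\eta^{5n}d^{j+1}$. There is a base-point-free monomial subspace $U\subset A_d$ of codimension $k$ with $\codim U^i\ge(1-O(\eta))\gamma_ik$ for all $i\ge1$.
\end{prop}
\begin{proof}
Name the variables $y_0,\dots,y_j,z_1,\dots,z_s$. For $1\le\tau\le d$ let $U_\tau\subset A_d$ be spanned by $y_0^d,\dots,y_j^d$ and the monomials $y^\beta z^\alpha$ with $|\alpha|\ge\tau$. It contains all pure powers, and its codimension is
\[
k_\tau=\sum_{|\alpha|<\tau}P(d-|\alpha|)-(j+1).
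\]
For $\tau\le d/2$ we have $k_\tau+j+1\asymp\tau^sd^j$. Let $\tau$ be maximal with $k_\tau\le k$. The two bounds on $k$ show that $\tau$ exists, that $\tau/d=O(\eta)$ and that $1/\tau=O(\eta)$. Since $k_\tau\le k<k_{\tau+1}$, we get
\begin{equation}\label{eq:k}
k=(1+O(\eta))\,\frac{\tau^s}{s!}\,\frac{d^j}{j!}.
\end{equation}
Obtain $U$ by deleting from $U_\tau$ any $k-k_\tau$ monomials that are not pure powers.

Let $1\le a\le\min(i,\max(1,j))$. Consider the monomials $y^{d\mu+\beta}z^\alpha$ of degree $id$ with
\[
|\mu|=i-a,\qquad 0<|\alpha|<a\tau,\qquad\beta\in S_d(ad-|\alpha|).
\]
Distinct data $(a,\mu,\alpha,\beta)$ give distinct monomials. If one of them were a product of $i$ monomials of $U_\tau$, at most $i-a$ factors could be of the form $y_l^d$. The other factors would force $|\alpha|\ge a\tau$. So none of these monomials lies in $U^i$.

There are $\binom{i-a+j}{j}$ choices for $\mu$. By Lemma \ref{lem:count} and \eqref{eq:k} there are $(1+O(\eta))E(j,a)a^sk$ choices for $(\alpha,\beta)$. Summing over $a$ proves the claim.
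\end{proof}

\section{Reducing to ideals}\label{sec:ideals}

A subspace $U$ need not resemble a component of an ideal: multiplication by $A_1$ may already fill $A_{d+1}$. The next result shows that for the purpose of bounding $U^a$ we may nevertheless work with ideals. What matters is the factor $A_t$ in its conclusion. The proof is a linear version of the pigeonhole principle for sumsets, and the subspaces it selects are steps of a Harder--Narasimhan filtration.

\begin{prop}\label{prop:ideals}
Let $U\subset A_d$ have codimension $k$. Let $a\ge2$, $1\le t<u_0$ and $u=mu_0\le d$. Put $e=d-u$ and $b=(x_1\cdots x_m)^{u_0}x_n^{(a-1)u-t}$, a form of degree $au-t$. For every $\sigma\in\GL_n(\C)$ there are subspaces $V_1,\dots,V_a\subset A_e$ with
\[
(\sigma b)\,V_1\cdots V_a\,A_t\subset U^a\qquad\text{and}\qquad\sum_{l=1}^a\codim V_l\le\frac{ak}{1-t/u_0}.
\]
\end{prop}
\begin{proof}
We may assume $\sigma=1$. For a monomial $\beta$ of degree $u$, the space $U_\beta=\{p\in A_e\colon\beta p\in U\}$ has codimension at most $k$. Taking $V_l=U_{x_n^u}$ for $l\ge3$ reduces the claim to $a=2$.

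Let $B$ be the set of monomials of degree $u$ in which $x_1,\dots,x_m$ have exponents at most $u_0$. Thus $|B|=(u_0+1)^m$. For a subspace $V\subset A_e$ put
\[
\psi(V)=\sum_{\beta\in B}\dim V/(V\cap U_\beta).
\]
For $\lambda\ge0$ let $V(\lambda)$ minimize $\psi(V)+\lambda\codim V$, and let $\Phi(\lambda)$ be the minimum. The function $\Phi$ is the minimum of finitely many affine functions, so $\Phi'(\lambda)=\codim V(\lambda)$ for all but finitely many $\lambda$. Also $\Phi(0)=0$ and $\Phi(\lambda)\le\psi(A_e)\le|B|k$. With $\Lambda=(1-t/u_0)|B|$ we obtain
\[
\int_0^\Lambda\big(\codim V(\lambda)+\codim V(\Lambda-\lambda)\big)\,d\lambda\le2|B|k.
\]
Hence there are $\lambda_1,\lambda_2\ge0$ with sum $\Lambda$ such that $V_1=V(\lambda_1)$ and $V_2=V(\lambda_2)$ satisfy the required bound on the codimensions. By minimality, every subspace $W\subset V_l$ satisfies
\begin{equation}\label{eq:min}
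\sum_{\beta\in B}\dim V_l/\big(W+(V_l\cap U_\beta)\big)=\psi(V_l)-\psi(W)\le\lambda_l\dim V_l/W.
\end{equation}

Let $x^\alpha$ be a monomial of degree $t$, and let $\ell$ be a linear functional on $A_{2d}$ that vanishes on $U^2$. We must show that the bilinear form $(p_1,p_2)\mapsto\ell(bx^\alpha p_1p_2)$ on $V_1\times V_2$ is zero. Let $\rho$ be its rank and $W_1,W_2$ its kernels. It induces a perfect pairing of the $\rho$-dimensional spaces $V_1/W_1$ and $V_2/W_2$.

Suppose $\beta,\beta'\in B$ and $\beta\beta'=bx^\alpha$. Then $V_1\cap U_\beta$ and $V_2\cap U_{\beta'}$ are orthogonal. So the codimensions of their images in $V_1/W_1$ and $V_2/W_2$ add up to at least $\rho$. In such a pair each of $\beta,\beta'$ determines the other, and the number of pairs is
\[
R=\prod_{l=1}^m(u_0+1-\alpha_l)\ge\Big(1-\frac{t}{u_0+1}\Big)|B|>\Lambda.
\]
Summing over the pairs and using \eqref{eq:min} gives $R\rho\le\Lambda\rho$. Therefore $\rho=0$.
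\end{proof}

\section{Reducing to monomial ideals}\label{sec:monomial}

In this section the ground field is any algebraically closed field $K$. Let $f_0,\dots,f_m\in A_d$ have no common zero, and assume that $f_0,\dots,f_{m-1}$ define a reduced set $\Gamma\subset\P^m$ of $d^m$ points. We take leading terms with respect to the forms $f_l$ instead of the variables, much as in the construction of Okounkov bodies \cite{lm}. Give the variables of $K[Y_0,\dots,Y_m]$ degree one.

\begin{prop}\label{prop:model}
To every homogeneous ideal $I\subset A$ and every $z\in\Gamma$ one can assign a monomial ideal $I_z\subset K[Y_0,\dots,Y_m]$ such that the following hold.
\begin{enumerate}
\item If $II'\subset I''$, then $I_zI'_z\subset I''_z$.
\item Let $0\le i\le m$, and let $f^\alpha$ be a monomial in $f_i,\dots,f_m$. If $f^\alpha\in I+\langle f_0,\dots,f_{i-1}\rangle$, then $Y^\alpha\in I_z$.
\item There is a constant $D$, depending only on $n$ and $d$, such that for all $c\ge1$
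\[
h_I((c+m)d)-Dc^{m-1}\le\sum_{z\in\Gamma}h_{I_z}(c)\le h_I(cd)+Dc^{m-1}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $R=A/\langle f_0,\dots,f_{m-1}\rangle$ be the coordinate ring of $\Gamma$. For $\alpha\in\Z_{\ge0}^m$ write $f^\alpha=f_0^{\alpha_0}\cdots f_{m-1}^{\alpha_{m-1}}$. Order these exponents lexicographically, starting with $\alpha_0$. Let $\cF_{\ge\alpha}$ and $\cF_{>\alpha}$ be the ideals generated by the $f^\beta$ with $\beta\ge\alpha$ and $\beta>\alpha$. As $A$ is free over $K[f_0,\dots,f_{m-1}]$, multiplication by $f^\alpha$ identifies $R(-d|\alpha|)$ with $\cF_{\ge\alpha}/\cF_{>\alpha}$. The image of $I\cap\cF_{\ge\alpha}$ is the ideal
\[
I(\alpha)=\{\bar p\in R\colon pf^\alpha\in I+\cF_{>\alpha}\}.
\]
In each degree the filtration is finite, so
\begin{equation}\label{eq:gr}
h_I(cd)=\sum_{|\alpha|\le c}\dim\big(R/I(\alpha)\big)_{(c-|\alpha|)d}.
\end{equation}
Let $I_z$ be spanned by the monomials $Y^\alpha Y_m^v$ for which some element of $I(\alpha)_{vd}$ does not vanish at $z$. This is an ideal, because $I(\alpha)\subset I(\alpha+\beta)$ and $f_m(z)\ne0$. Part (1) follows from $I(\alpha)I'(\beta)\subset I''(\alpha+\beta)$. Part (2) holds because $f_0,\dots,f_{i-1}\in\cF_{>\alpha}$ whenever $\alpha_0=\dots=\alpha_{i-1}=0$.

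For (3), let $n_\alpha(v)$ be the number of points of $\Gamma$ at which all of $I(\alpha)_{vd}$ vanishes. Then
\[
\sum_{z\in\Gamma}h_{I_z}(c)=\sum_{|\alpha|\le c}n_\alpha(c-|\alpha|).
\]
The evaluation map $R_{vd}\to K^\Gamma$, $p\mapsto p/f_m^v$, is injective, and it is bijective for $v\ge m$. This gives $n_\alpha(v)\le\dim(R/I(\alpha))_{vd}$ for $v\ge m$. It also shows that $I(\alpha)_{vd}R_{md}$ evaluates to all functions that vanish at those $n_\alpha(v)$ points. Hence $\dim(R/I(\alpha))_{(v+m)d}\le n_\alpha(v)$ for all $v\ge0$. Now compare with \eqref{eq:gr} for $c$ and for $c+m$. The terms not covered by the two inequalities have $|\alpha|$ within $m$ of $c$. There are $O(c^{m-1})$ of them, and each is at most $d^m$.
\end{proof}

Part (3) is useless in the degrees $d$ and $2d$ that interest us, since there the filtration has only a few steps. Frobenius powers move the problem to degrees in which the error is negligible. Let $K$ have characteristic $p>0$, let $q$ be a power of $p$, and let $I^{[q]}$ be generated by the $q$-th powers of the elements of $I$. The following form of the flatness of Frobenius is well known. Rescaling Hilbert functions in this way goes back to Hilbert--Kunz theory \cite{tri}; see also \cite{dh}.

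\begin{lem}\label{lem:frob}
The number $h_{I^{[q]}}(v)$ is a sum of $q^m$ numbers of the form $h_I(v')$ with $v/q-n<v'\le v/q$.
\end{lem}
\begin{proof}
The ring $A$ is free over its subring of $q$-th powers, with basis $x^\beta$ for $\beta\in\{0,\dots,q-1\}^n$. So $h_{I^{[q]}}(v)$ is the sum of $h_I((v-|\beta|)/q)$ over the $q^m$ exponents with $|\beta|\equiv v\pmod q$.
\end{proof}

\section{Products of ideals}\label{sec:products}

We now bound the Hilbert function of a product of ideals modulo $j+1$ forms of degree $d$, beginning with monomial ideals. The first lemma is a weak form of the Brunn--Minkowski inequality for complements, which underlies the Minkowski inequality for multiplicities; see \cite{kk}.

\begin{lem}\label{lem:colength}
Let $\fa_1,\dots,\fa_a$ be monomial ideals in $s$ variables with finite colengths $\lambda_1,\dots,\lambda_a$. Their product has colength at most $a^{s-1}(\lambda_1+\dots+\lambda_a)$.
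\end{lem}
\begin{proof}
To a monomial ideal attach the union $\Omega$ of the orthants $\alpha+\R^s_{\ge0}$, where $\alpha$ runs over the exponents of its monomials. The colength is the volume of $\R_{\ge0}^s\smallsetminus\Omega$. It equals $\frac1s\int\rho(\theta)^s\,d\theta$, where $\theta$ runs over the unit vectors in $\R^s_{\ge0}$ and $\rho(\theta)=\min\{x\ge0\colon x\theta\in\Omega\}$. The region of the product is $\Omega_1+\dots+\Omega_a$. Its function $\rho$ therefore satisfies $\rho\le\sum\rho_l$, and so $\rho^s\le a^{s-1}\sum\rho_l^s$.
\end{proof}

\begin{prop}\label{prop:monomial}
Let $\fa_1,\dots,\fa_a,\fb\subset K[Y_0,\dots,Y_m]$ be monomial ideals that all contain $\langle Y_{j+1},\dots,Y_m\rangle^r$. Assume $\fb\supset\fa_1\cdots\fa_a+\langle Y_0^q,\dots,Y_j^q\rangle$ and $1\le r\le c<q$. Then, with $\nu=j+1$,
\[
h_\fb(ac+r)\le\frac{P(ac+r)}{P(ac)}\cdot\frac{|S_q(ac)|}{P(c-r)}\cdot a^{s-1}\sum_{l=1}^ah_{\fa_l}(c).
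\]
\end{prop}
\begin{proof}
Write monomials as $Y^yZ^\alpha$, where $y\in\Z_{\ge0}^{j+1}$ and $Z=(Y_{j+1},\dots,Y_m)$. Let $\fa$ be one of the given ideals. Let $\lambda_\fa(y)$ be the number of $\alpha$ with $Y^yZ^\alpha\notin\fa$, and let $h_\alpha(v)$ be the number of $y$ with $|y|=v$ and $Y^yZ^\alpha\notin\fa$. Only exponents with $|\alpha|<r$ contribute, and
\[
h_\fa(v)=\sum_\alpha h_\alpha(v-|\alpha|),\qquad H_\fa(v):=\sum_{|y|=v}\lambda_\fa(y)=\sum_\alpha h_\alpha(v).
\]
Each $h_\alpha$ is the Hilbert function of a quotient of $K[Y_0,\dots,Y_j]$. By Corollary \ref{cor:growth}(1), the ratio $h_\alpha(v)/P(v)$ is non-increasing. Hence
\begin{equation}\label{eq:compare}
h_\fb(ac+r)\le\frac{P(ac+r)}{P(ac)}H_\fb(ac),\qquad\frac{H_{\fa_l}(c)}{P(c)}\le\frac{h_{\fa_l}(c)}{P(c-r)}.
\end{equation}

The number $\lambda_\fa(y)$ is the colength of the ideal of $K[Z]$ spanned by the $Z^\alpha$ with $Y^yZ^\alpha\in\fa$. So Lemma \ref{lem:colength} gives
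\[
\lambda_\fb(y_1+\dots+y_a)\le a^{s-1}\sum_l\lambda_{\fa_l}(y_l).
\]
We have $\lambda_\fb(y)=0$ as soon as a coordinate of $y$ is at least $q$. Since $c<q$, the slice $S_q(c)$ consists of all $P(c)$ vectors with $|y|=c$. Lemma \ref{lem:average} now yields
\[
H_\fb(ac)\le|S_q(ac)|\,a^{s-1}\sum_lH_{\fa_l}(c)/P(c),
\]
which is also true if $S_q(ac)$ is empty. Combining this with \eqref{eq:compare} finishes the proof.
\end{proof}

\begin{lab}\label{lab:param}
We return to the ground field $\C$. For $d\ge\eta^{-5}$ we fix the parameters
\[
u_0=\lfloor\eta d\rfloor,\qquad t=\lfloor\eta^2d\rfloor,\qquad w=\lfloor\eta^3d\rfloor,\qquad e=d-mu_0.
\]
\end{lab}

\begin{thm}\label{thm:product}
Let $f_0,\dots,f_m\in A_d$ be as in Section \ref{sec:monomial}. Let $g_1,\dots,g_s\in A_w$ be such that $g_1,\dots,g_s,f_0,\dots,f_j$ have no common zero. Let $2\le a\le n$, let $I_1,\dots,I_a$ be homogeneous ideals that each contain $g_1,\dots,g_s$, and put
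\[
I=I_1\cdots I_a+\langle g_1,\dots,g_s,f_0,\dots,f_j\rangle.
\]
Then
\[
h_I(ae+t)\le(E(j,a)+O(\eta))\,a^{s-1}\sum_{l=1}^ah_{I_l}(e).
\]
\end{thm}
\begin{proof}
The $f_l$, the $g_l$ and generators of the $I_l$ have coefficients in a finitely generated subring of $\C$. The values $h_I(ae+t)$ and $h_{I_l}(e)$ are determined by the ranks of finitely many matrices over this ring. So are the conditions that certain forms have no common zero, and hence, by the Jacobian criterion, the condition that $\Gamma$ is reduced. We invert suitable non-zero minors and reduce modulo a maximal ideal. This allows us to assume that the ground field is the algebraic closure of a finite field.

Let $q$ be a large power of the characteristic, and put
\[
c=\lceil q(e+n)/d\rceil,\qquad r=\lceil sqw/d\rceil+j+1.
\]
Then $r\le c<q$, $c=(1-O(\eta))q$ and $r=O(\eta)q$. For $z\in\Gamma$ let
\[
\fa_{l,z}=(I_l^{[q]})_z,\qquad\fb_z=(I^{[q]})_z.
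\]
By Proposition \ref{prop:model}(1) and (2), the ideal $\fb_z$ contains $\fa_{1,z}\cdots\fa_{a,z}$ and $Y_0^q,\dots,Y_j^q$. Every form of degree $rd$ lies in $\langle g_1^q,\dots,g_s^q,f_0,\dots,f_j\rangle$. Thus Proposition \ref{prop:model}(2) with $i=j+1$ shows that all $\fa_{l,z}$ and $\fb_z$ contain $\langle Y_{j+1},\dots,Y_m\rangle^r$. Proposition \ref{prop:monomial} and Lemma \ref{lem:count} give
\[
h_{\fb_z}(ac+r)\le(E(j,a)+O(\eta))\,a^{s-1}\sum_lh_{\fa_{l,z}}(c).
\]
We sum over $z$ and use Proposition \ref{prop:model}(3). With $v=(ac+r+m)d$ this gives, as $q\to\infty$ with all other data fixed,
\begin{equation}\label{eq:frobineq}
h_{I^{[q]}}(v)\le(E(j,a)+O(\eta))\,a^{s-1}\sum_lh_{I_l^{[q]}}(cd)+o(q^m).
\end{equation}

It remains to remove the Frobenius powers, using Lemma \ref{lem:frob} and Corollary \ref{cor:growth}(1). For large $q$ we have $e+n\le cd/q<e+n+1$. Hence
\[
h_{I_l^{[q]}}(cd)\le q^m\frac{N(e+n)}{N(e)}h_{I_l}(e)=(1+O(\eta))\,q^mh_{I_l}(e).
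\]
The quotient $v/q$ tends to $a(e+n)+sw$, which lies strictly between $ae+n$ and $ae+t$. Hence
\[
h_{I^{[q]}}(v)\ge q^m\frac{N(ae)}{N(ae+t)}h_I(ae+t)=(1-O(\eta))\,q^mh_I(ae+t).
\]
Insert both estimates into \eqref{eq:frobineq}, divide by $q^m$, and let $q\to\infty$.
\end{proof}

\section{Determining the upper bound}\label{sec:upper}

In this section $U\subset A_d$ is base-point-free of codimension $k$, where $1\le k\le\eta^{5n}d^{j+1}$. This forces $d\ge\eta^{-5}$. We use the parameters of \ref{lab:param}, and note that $t/u_0=O(\eta)$ and $e=(1-O(\eta))d$.

\begin{dfn}
For $2\le a\le n$ let $J^{(a)}$ be the homogeneous ideal with
\[
J^{(a)}_v=\{p\in A_v\colon pA_{ad-v}\subset U^a\}\quad\text{for }v\le ad,
\]
and $J^{(a)}_v=A_v$ for $v>ad$. In particular $J^{(a)}_{ad}=U^a$.
\end{dfn}

By Proposition \ref{prop:ideals}, for each $\sigma\in\GL_n(\C)$ there are $V_1,\dots,V_a\subset A_e$ with
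\begin{equation}\label{eq:V}
V_1\cdots V_a\subset(J^{(a)}:\sigma b),\qquad\sum_l\codim V_l\le(1+O(\eta))\,ak.
\end{equation}
Here $b$ has degree $ad-(ae+t)$. We first use this to find the forms $g_l$ required by Theorem \ref{thm:product}. This is where the size of $k$ enters.

\begin{lem}\label{lem:ci}
The ideal $J=J^{(a)}$ contains a regular sequence $g_1,\dots,g_s$ of forms of degree $w$.
\end{lem}
\begin{proof}
Choose $\sigma$ by Lemma \ref{lem:colon} for the ideal $J$ in degree $ad-t$. By \eqref{eq:V} and Corollary \ref{cor:growth}(2),
\[
h_J(ad-t)\le\frac{N(ad-t)}{N(ae)}\,h_{(J:\sigma b)}(ae)\le\frac{N(ad-t)}{N(e)}\sum_l\codim V_l=O(k).
\]
Consider the graded module $L$ with $L_v=((A/J)_{ad-v})^*$. The definition of $J$ says that $L$ is generated by $L_0$. So Corollary \ref{cor:growth}(1) gives
\[
h_J(w)=\dim L_{ad-w}\le\frac{N(ad-w)}{N(t)}\dim L_t=O(\eta^{-2m}k)=O(\eta^{3n+2}d^{j+1}).
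\]
For small $\eta$ this is less than $\binom{w+j+1}{j+1}$, which is at least a constant times $\eta^{3(j+1)}d^{j+1}$. By Noether normalization, a projective variety of dimension $j+1$ imposes at least $\binom{w+j+1}{j+1}$ conditions on forms of degree $w$. The zero set of $J_w$ therefore has dimension at most $j$. Hence $s=m-j$ general elements of $J_w$ form a regular sequence.
\end{proof}

Fix such a sequence for each $a=2,\dots,n$, and choose general forms $f_0,\dots,f_m\in U$. Since $U$ is base-point-free, Bertini's theorem shows that they satisfy the assumptions of Section \ref{sec:monomial}. For the same reason $f_0,\dots,f_j$ have no common zero with any of the chosen sequences $g_1,\dots,g_s$. Put
\[
\ff=\langle f_0,\dots,f_j\rangle,\qquad\mu_a=\dim A_{ad}/(U^a+\ff_{ad})\quad(a\ge1).
\]

\begin{prop}\label{prop:gens}
We have $\mu_a\le(E(j,a)a^s+O(\eta))\,k$ for $1\le a\le n$, and $\mu_a=0$ for $a\ge n$.
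\end{prop}
\begin{proof}
Clearly $\mu_1=k$. Let $2\le a\le n$ and $J=J^{(a)}$, so that $\mu_a=h_{J+\ff}(ad)$. Choose $\sigma$ by Lemma \ref{lem:colon} for the ideal $J+\ff$ in degree $ad$, and then choose $V_1,\dots,V_a$ as in \eqref{eq:V}. Put $I_l=\langle V_l,g_1,\dots,g_s\rangle$, and define $I$ as in Theorem \ref{thm:product}. Then $I\subset((J+\ff):\sigma b)$ and $h_{I_l}(e)\le\codim V_l$. Consequently
\[
\mu_a\le\frac{N(ad)}{N(ae+t)}\,h_I(ae+t)\le(E(j,a)+O(\eta))\,a^{s-1}\cdot ak.
\]

The ideal $J^{(n)}+\ff$ contains all forms of degree at least $sw+(j+1)d$. This number is at most $nd$, so $\mu_n=0$. For $a\ge n$ we have $A_{(a+1)d}=UA_{ad}$, because $U$ contains $f_0,\dots,f_m$. Thus $\mu_a=0$ implies $\mu_{a+1}=0$.
\end{proof}

\begin{thm}\label{thm:main}
For every $n\ge2$ there is a constant $C$ with the following property. Let $0\le j\le n-2$, $0<\eta\le 1/C$ and $1\le k\le\eta^{5n}d^{j+1}$, and let $\gamma_i$ be as in \eqref{eq:gamma}.
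\begin{enumerate}
\item Every base-point-free subspace $U\subset A_d$ of codimension $k$ satisfies $\codim U^i\le(1+C\eta)\gamma_ik$ for all $i\ge1$.
\item If also $k\ge\eta^{-n}d^j$, there is a base-point-free monomial subspace $U\subset A_d$ of codimension $k$ with $\codim U^i\ge(1-C\eta)\gamma_ik$ for all $i\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) is Proposition \ref{prop:lower}. For (1), regard $\bigoplus_{i\ge1}A_{id}/U^i$ as a graded module over the polynomial ring $\C[f_0,\dots,f_j]$, with $A_{id}/U^i$ in degree $i$ and each $f_l$ in degree one. It has $\mu_a$ minimal generators in degree $a$. By Proposition \ref{prop:gens},
\[
\codim U^i\le\sum_{a=1}^{\min(i,n)}\binom{i-a+j}{j}\mu_a\le\gamma_ik+O(\eta)\binom{i-1+j}{j}k.
\]
The last binomial coefficient is the term $a=1$ of $\gamma_i$, and so it is at most $\gamma_i$.
\end{proof}

\section{Application to Gram spectrahedra}\label{sec:gram}

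A real form is called non-singular if it defines a smooth complex hypersurface. The corank of a face of $\gram(f)$ is the codimension of its subspace $U\subset\R[x_1,\dots,x_n]_d$. By \eqref{eq:face}, a face of corank $k$ has dimension $\Delta(k)+\codim U^2$, where
\[
\Delta(k)=\binom{\dim A_d-k+1}{2}-\dim A_{2d}.
\]
So $\Delta(k)$ is the expected dimension, and $\codim U^2$ is the excess. Since $E(j,2)=2^j-j-1$, we have
\[
\gamma_2=2^{n-1}-(j+1)(2^{n-1-j}-1).
\]

\begin{thm}
Let $C,j,\eta,k$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $f$ is a non-singular sum of squares of degree $2d$ in $n$ variables, then every face $F\subset\gram(f)$ of corank $k$ satisfies $\dim F\le\Delta(k)+(1+C\eta)\gamma_2k$.
\item If $k\ge\eta^{-n}d^j$, then some such $f$ has a face $F$ of corank $k$ with $\dim F\ge\Delta(k)+(1-C\eta)\gamma_2k$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $U$ be the subspace of $F$. Then $f\in U^2$, so a complex base-point of $U$ would be a singular point of $f$. Apply Theorem \ref{thm:main}(1) to $U\otimes\C$.

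(2) Let $U$ be the real span of the monomials from Theorem \ref{thm:main}(2). The forms $\sum p_l^2$, where $(p_l)$ is a basis of $U$, are the images of the positive definite tensors under the surjection $\mathrm{Sym}^2U\to U^2$. They form a non-empty open subset of $U^2$, which is Zariski dense in $U^2\otimes\C$. This linear system is base-point-free, so by Bertini's theorem one of these forms $f$ is non-singular. The face of $\gram(f)$ corresponding to $U$ has the required dimension.
\end{proof}

\begin{rem}[singular forms]\label{rem:singular}
Let $\eta^{-n}d^j\le k\le\eta^{5n}d^{j+1}$, and repeat the construction of Proposition \ref{prop:lower} without the pure powers $y_l^d$. The square of the resulting subspace contains no monomial of degree less than $2\tau$ in $z_1,\dots,z_s$. By \eqref{eq:k}, its codimension is at least $(2^{n-1}-O(\eta))k$. Hence singular forms have faces of corank $k$ with excess at least $(2^{n-1}-O(\eta))k$.

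For $n=5$, for example, singular forms reach an excess of about $16k$ in each of the four ranges $j=0,1,2,3$. For non-singular forms the largest excess is asymptotic to $k$, $2k$, $7k$ and $12k$, respectively.
\end{rem}

\end{document}
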